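\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\def\bA{\mathbf{A}} \def\bB{\mathbf{B}} \def\bD{\mathbf{D}} \def\bE{\mathbf{E}}
\def\bF{\mathbf{F}} \def\bG{\mathbf{G}} \def\bH{\mathbf{H}} \def\bI{\mathbf{I}}
\def\bL{\mathbf{L}} \def\bM{\mathbf{M}} \def\bQ{\mathbf{Q}} \def\bU{\mathbf{U}}
\def\bV{\mathbf{V}} \def\bW{\mathbf{W}} \def\bX{\mathbf{X}} \def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}} \def\bO{\mathbf{0}}
\def\bDel{\mathbf{\Delta}} \def\bPhi{\mathbf{\Phi}}
\def\bOm{\mathbf{\Omega}} \def\bLam{\mathbf{\Lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Full-Rank Solution for the MIMO Gaussian Wiretap Channel with an Average Power Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
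\maketitle

\begin{abstract}
This paper revisits the multiple-input multiple-output (MIMO) Gaussian wiretap channel under an average power constraint. Fakoorian and Swindlehurst determined exactly when the optimal input covariance matrix has full rank and gave it in closed form, and Loyka and Charalambous found an equivalent formula. We give a simpler proof of the complete result. First, one differentiation yields necessary conditions. Next, global optimality and uniqueness follow from a single line: the Cauchy--Schwarz inequality for determinants, followed by the inequality of arithmetic and geometric means. The proof needs neither concavity of the secrecy rate nor a simultaneous diagonalization argument, and a rank-deficient eavesdropper channel is not a special case.
\end{abstract}

\section{Introduction}

In Wyner's wiretap channel \cite{Wyner}, a transmitter must deliver a message to one receiver while keeping it hidden from another. The largest rate at which this can be done is the secrecy capacity. It was found for the scalar Gaussian channel in \cite{Hellman}. For multiple antennas, Oggier and Hassibi \cite{OH}, Khisti and Wornell \cite{KW}, and Liu and Shamai \cite{LS} expressed it as the maximum, over input covariance matrices, of a difference of two log-determinants.

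Bustin et al.\ \cite{Bustin} found the maximizer under a matrix power constraint. Under an average power constraint, closed forms are available in special cases, such as those with a rank-one solution \cite{LP}. The full-rank case was solved in 2012 by Loyka and Charalambous \cite{LC12,LC16} and by Fakoorian and Swindlehurst \cite{FS}. The main result of the latter, \cite[Theorem 2]{FS}, gives the matrix together with necessary and sufficient conditions for it to be the solution. Both derivations solve the Karush--Kuhn--Tucker (KKT) equations, and both rely on concavity of the secrecy rate of a degraded channel to conclude that the solution is a global maximum.

In this paper, we prove \cite[Theorem 2]{FS} by comparing the candidate directly with every competitor. The Cauchy--Schwarz inequality bounds the secrecy rate by a constant plus a single log-determinant, and the arithmetic--geometric mean (AM--GM) inequality maximizes that bound. The comparison is strict, so it also shows that no other full-rank matrix can be optimal. The theorems below are known, and the contribution is their proof.

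Section II gives the model, the result to be proved and an outline of its earlier proofs. Section III derives the necessary conditions, and Section IV proves the main theorem. Sections V and VI contain some consequences and an example, and Section VII concludes.

\textbf{Notation:} We write $(\cdot)^H$ for the conjugate transpose, $\Tr(\cdot)$ for the trace and $|\cdot|$ for the determinant. For Hermitian matrices, $\bX\succ\bY$ ($\bX\succeq\bY$) means that $\bX-\bY$ is positive definite (semidefinite). Square roots are positive semidefinite, and logarithms are natural.

\section{System Model and Prior Works}

A transmitter with $n$ antennas sends $\mathbf{x}$. The legitimate receiver observes $\bH\mathbf{x}+\mathbf{z}_r$ and the eavesdropper observes $\bG\mathbf{x}+\mathbf{z}_e$. The complex matrices $\bH$ and $\bG$ are known and may have any number of rows, and the noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. Put
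\[
\bA=\bH^H\bH,\qquad \bB=\bG^H\bG,\qquad \bDel=\bA-\bB .
\]
With average power $P_t>0$, the secrecy capacity is \cite{OH,KW,LS}
\begin{equation}\label{problem}
\mathcal{C}_{sec}(P_t)=\max_{\bQ\succeq\bO,\ \Tr(\bQ)\le P_t}R(\bQ),
\qquad R(\bQ)=\log|\bI+\bA\bQ|-\log|\bI+\bB\bQ| .
\end{equation}
We call a maximizer in \eqref{problem} \emph{optimal}. As in \cite{FS}, we exclude the case $\bDel\preceq\bO$, in which the capacity is zero. Transmitting along an eigenvector of $\bDel$ with a positive eigenvalue then shows that $\mathcal{C}_{sec}(P_t)>0$.

We now recall the result of \cite{FS}. For $\bDel\succ\bO$, define successively
\begin{align*}
\bDel^{-\frac12}\bB\bDel^{-\frac12}+\bI&=\bPhi\bD\bPhi^H, &
\bL&=\bDel^{-\frac12}\bPhi\,(\bI-\bD^{-1})^{-\frac12}\bD^{-1},\\
\bL^H\bL&=\bU\bOm\bU^H, &
\bLam_1&=\tfrac12\Big(-\bI+\big(\bI+\tfrac{4}{\mu}\bOm^{-1}\big)^{\frac12}\Big),
\end{align*}
where the two equations on the left are eigenvalue decompositions. Choose $\mu>0$ so that the matrix
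\begin{equation}\label{FSformula}
\bL\,(\bU\bLam_1\bU^H+\bI-\bD)\,\bL^H
\end{equation}
has trace $P_t$. Theorem 2 of \cite{FS} asserts that the optimal covariance has full rank, and equals \eqref{FSformula}, if and only if
\begin{equation}\label{FScond}
\bDel\succ\bO\qquad\text{and}\qquad \bU\bLam_1\bU^H\succ\bD-\bI .
\end{equation}
The second condition says that \eqref{FSformula} is positive definite. When $\bB$ is singular, $\bL$ is undefined, and \cite{FS} replaces the zero diagonal entries of $\bD-\bI$ by $\epsilon$ and lets $\epsilon\downarrow0$. We then read the second condition as positive definiteness of the limit of \eqref{FSformula}.

The proof in \cite{FS} uses the solution of \cite{Bustin} for the necessity of $\bDel\succ\bO$, the Hessian argument of \cite[Proposition 5]{OH} for concavity, and a chain of substitutions to solve the KKT equations. The simplest earlier proof that we know is that of \cite{LC16}. It has four parts:
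\begin{enumerate}
\item $R$ is concave when $\bDel\succ\bO$, so the KKT conditions are sufficient \cite[Proposition 4]{LC16}.
\item For invertible $\bB$, these conditions force $\bQ+\bA^{-1}$, $\bQ+\bB^{-1}$ and $\bB^{-1}-\bA^{-1}$ to have common eigenvectors, which leaves scalar equations.
\item The result is extended to singular $\bB$ by continuity.
\item The necessity of $\bDel\succ\bO$ comes from a separate study of the KKT multipliers \cite[Proposition 3]{LC16}.
\end{enumerate}
Below, Lemma \ref{lem:main} replaces the first three parts and Lemma \ref{lem:nec} replaces the fourth.

\section{Rank Property of the Optimal Solution}

We start with the first-order condition at a full-rank optimum. Equivalent equations appear in \cite{OH,FS,LC16}, and \cite[Proposition 2]{OH} deduces the sign of $\bDel$ from them when $\bA$ and $\bB$ are invertible. Differentiating with respect to $\bQ^{-1}$ makes the sign visible without that assumption.

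\begin{lem}\label{lem:nec}
Suppose only that $\bA\neq\bB$, and let $\bQ\succ\bO$ be optimal. Then $\bDel\succ\bO$, $\Tr(\bQ)=P_t$, and for some $\nu>0$,
\begin{equation}\label{stationary}
(\bI+\bQ\bA)\,\bDel^{-1}(\bI+\bB\bQ)=\nu\bI .
\end{equation}
\end{lem}

\begin{proof}
On the open cone of positive definite matrices, use the variable $\bW=\bQ^{-1}$. The rate is $\log|\bW+\bA|-\log|\bW+\bB|$. The power is $\Tr(\bW^{-1})$, whose gradient is $-\bW^{-2}\ne\bO$. Lagrange's rule for this one constraint gives
\begin{equation}\label{lagrange}
(\bW+\bB)^{-1}-(\bW+\bA)^{-1}=\mu\bW^{-2},
\end{equation}
where $\mu\ge0$, and $\mu=0$ unless $\Tr(\bQ)=P_t$. Since $\bA\ne\bB$, we have $\mu>0$, so $\Tr(\bQ)=P_t$ and $(\bW+\bB)^{-1}\succ(\bW+\bA)^{-1}$. Inversion reverses the order, so $\bA\succ\bB$. Finally, the left side of \eqref{lagrange} equals $(\bW+\bB)^{-1}\bDel(\bW+\bA)^{-1}$. Inverting \eqref{lagrange} and multiplying by $\bQ$ on the left and on the right gives \eqref{stationary} with $\nu=1/\mu$.
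\end{proof}

Lemma \ref{lem:nec} is all that Section IV needs from this section. It also yields the rank bound of \cite[Theorem 1]{FS} and \cite{LC12,LC16}, and shows that the constraint in \eqref{problem} may be replaced by $\Tr(\bQ)=P_t$.

\begin{thm}\label{thm:rank}
Every optimal $\bQ$ has trace $P_t$, and its rank is at most the number of positive eigenvalues of $\bDel$.
\end{thm}

\begin{proof}
Write $\bQ=\bV\bQ_1\bV^H$ with $\bV^H\bV=\bI$ and $\bQ_1\succ\bO$. Then $\bQ_1$ is optimal for the channel $(\bH\bV,\bG\bV)$. Its rate is positive, so $\bV^H\bA\bV\ne\bV^H\bB\bV$. Lemma \ref{lem:nec} gives $\Tr(\bQ_1)=P_t$ and $\bV^H\bDel\bV\succ\bO$. Thus $\bDel$ is positive definite on a subspace of dimension $\mathrm{rank}(\bQ)$.
\end{proof}

\section{Characterization of the Full-Rank Solution}

When $\bDel\succ\bO$, the matrix $\bA$ is invertible and we can use the variables of \cite{LC16}:
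\[
\bX=\bQ+\bA^{-1},\qquad \bZ=\bA\bDel^{-1}\bB=\bB+\bB\bDel^{-1}\bB\succeq\bO .
\]
They satisfy $\bI+\bQ\bA=\bX\bA$ and $\bI+\bB\bQ=\bDel\bA^{-1}+\bB\bX=\bDel\bA^{-1}(\bI+\bZ\bX)$. Hence, for every $\bQ\succeq\bO$,
\begin{gather}
R(\bQ)=\log\frac{|\bA|^2}{|\bDel|}-\log|\bX^{-1}+\bZ| ,\label{rate}\\
(\bI+\bQ\bA)\,\bDel^{-1}(\bI+\bB\bQ)=\bX+\bX\bZ\bX .\label{quad}
\end{gather}

To minimize $|\bX^{-1}+\bZ|$ we use the Cauchy--Schwarz inequality for determinants: for $2n\times n$ matrices $\bE$ and $\bF$,
\begin{equation}\label{CS}
|\bE^H\bF|\,|\bF^H\bE|\le|\bE^H\bE|\,|\bF^H\bF| .
\end{equation}
By the Cauchy--Binet formula, this is the ordinary Cauchy--Schwarz inequality for the two vectors of $n\times n$ minors.

\begin{lem}\label{lem:main}
Let $\bZ\succeq\bO$ and $\bY\succ\bO$ satisfy $\bY+\bY\bZ\bY=\nu\bI$. If $\bX\succ\bO$, $\Tr(\bX)\le\Tr(\bY)$ and $\bX\ne\bY$, then $|\bY^{-1}+\bZ|<|\bX^{-1}+\bZ|$.
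\end{lem}

\begin{proof}
Apply \eqref{CS} with
$\bE=\begin{bmatrix}\bX^{-1/2}\\ \bZ^{1/2}\end{bmatrix}$ and
$\bF=\begin{bmatrix}\bX^{1/2}\\ \bZ^{1/2}\bY\end{bmatrix}$
to obtain the middle step of
\begin{equation}\label{chain}
\nu^n\,|\bY^{-1}+\bZ| \;=\; |\bI+\bZ\bY|^2\;\le\;|\bX^{-1}+\bZ|\;|\bX+\bY\bZ\bY|\;<\;\nu^n\,|\bX^{-1}+\bZ| .
\end{equation}
The first step holds because $(\bY^{-1}+\bZ)(\bY+\bY\bZ\bY)=(\bI+\bZ\bY)^2$. The last is the AM--GM inequality for the eigenvalues of $\bX+\bY\bZ\bY=\nu\bI+\bX-\bY$. This matrix is positive definite, has trace at most $n\nu$, and is not $\nu\bI$.
\end{proof}

A matrix to which the lemma applies is easy to write down. For $\nu>0$, keep the eigenvectors of $\bZ$ and replace each eigenvalue $z\ge0$ by the positive root $x$ of $x+zx^2=\nu$. This gives
\begin{equation}\label{Xnu}
\bX_\nu=2\nu\Big[\bI+(\bI+4\nu\bZ)^{\frac12}\Big]^{-1}\succ\bO,
\qquad \bX_\nu+\bX_\nu\bZ\bX_\nu=\nu\bI .
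\end{equation}
Each root increases continuously and strictly from $0$ to $\infty$ with $\nu$. So exactly one $\nu$ satisfies $\Tr(\bX_\nu)=P_t+\Tr(\bA^{-1})$. We denote it by $\nu_*$ and put $\bX_*=\bX_{\nu_*}$.

\begin{thm}\label{thm:main}
Problem \eqref{problem} has a full-rank optimal covariance matrix if and only if
\begin{equation}\label{cond}
\bDel\succ\bO\qquad\text{and}\qquad\bX_*\succ\bA^{-1}.
\end{equation}
In that case the optimal covariance matrix is unique and equals
\begin{equation}\label{Qstar}
\bQ^*=\bX_*-\bA^{-1}.
\end{equation}
\end{thm}

\begin{proof}
Suppose that \eqref{cond} holds. Then $\bQ^*\succ\bO$ and $\Tr(\bQ^*)=P_t$. For any other feasible $\bQ$, Lemma \ref{lem:main} applies with $\bX=\bQ+\bA^{-1}$ and $\bY=\bX_*$, and \eqref{rate} gives $R(\bQ)<R(\bQ^*)$.

Conversely, let $\bQ\succ\bO$ be optimal. By Lemma \ref{lem:nec} and \eqref{quad}, we have $\bDel\succ\bO$, and $\bX=\bQ+\bA^{-1}$ satisfies $\Tr(\bX)=\Tr(\bX_*)$ and $\bX+\bX\bZ\bX=\nu\bI$ for some $\nu>0$. Either of $\bX$ and $\bX_*$ can therefore serve as $\bY$ in Lemma \ref{lem:main}. If they were different, each of $|\bX^{-1}+\bZ|$ and $|\bX_*^{-1}+\bZ|$ would be smaller than the other. Hence $\bX_*=\bX\succ\bA^{-1}$.
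\end{proof}

The next lemma is a change of notation. It shows that Theorem \ref{thm:main} is \cite[Theorem 2]{FS}, with uniqueness included.

\begin{lem}\label{lem:dict}
Let $\bDel\succ\bO$. The matrices \eqref{FSformula} and \eqref{Qstar} are equal, with $\mu=1/\nu_*$. Consequently, \eqref{FScond} and \eqref{cond} are equivalent.
\end{lem}

\begin{proof}
See the Appendix.
\end{proof}

\section{Remarks Regarding the Solution}

Throughout this section $\bDel\succ\bO$.

\begin{rem}
By \eqref{Xnu}, $\bX_*^{-1}+\bZ=\nu_*\bX_*^{-2}$. Thus \eqref{rate} and Lemma \ref{lem:main} give, at every power,
\begin{equation}\label{cap}
\mathcal{C}_{sec}(P_t)\le\log\frac{|\bA|^2\,|\bX_*|^2}{\nu_*^{\,n}\,|\bDel|},
\end{equation}
with equality if and only if $\bX_*\succeq\bA^{-1}$. The eigenvectors of $\bX_*$ do not depend on $P_t$, and its eigenvalues increase without bound. Hence \eqref{cond} holds exactly when $P_t$ exceeds a finite threshold.
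\end{rem}

\begin{rem}
Under \eqref{cond}, the first two steps of \eqref{chain} bound the rate of any $\bQ\succeq\bO$ in terms of its deviation from the optimum:
\[
R(\bQ)\le\mathcal{C}_{sec}(P_t)+\log\big|\bI+\nu_*^{-1}(\bQ-\bQ^*)\big| .
\]
For $\bG=\bO$ this is an equality, and \eqref{Qstar} is the water-filling solution $\nu_*\bI-\bA^{-1}$ with all modes active.
\end{rem}

\begin{rem}
The Cauchy--Schwarz step has an estimation meaning. Suppose that a Gaussian vector with covariance $\bX$ is observed through $\bZ^{1/2}$ in unit white noise. The best estimator has error covariance $(\bX^{-1}+\bZ)^{-1}$. The linear estimator designed for the covariance $\bY$ has error covariance $(\bI+\bY\bZ)^{-1}(\bX+\bY\bZ\bY)(\bI+\bZ\bY)^{-1}$. The middle step of \eqref{chain} compares their determinants. Bounding a conditional entropy by the error of a fixed linear estimator is a standard device, and it is used for the wiretap channel in \cite{KW}.
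\end{rem}

\section{Numerical Example}

The following channel can be checked by hand. In it, $\bB$ is singular and does not commute with $\bA$. Let
\[
\bH=\begin{bmatrix}1&1\\1&0\\1&0\end{bmatrix},\quad
\bG=\begin{bmatrix}1&0\end{bmatrix},\quad\text{so that}\quad
\bDel=\begin{bmatrix}2&1\\1&1\end{bmatrix},\quad
\bA^{-1}=\frac12\begin{bmatrix}1&-1\\-1&3\end{bmatrix},\quad
\bZ=\begin{bmatrix}2&0\\0&0\end{bmatrix}.
\]
Here $\bX_*=\diag(x,\,x+2x^2)$, where $x>0$ solves $2x^2+2x-2=P_t$. Condition \eqref{cond} becomes $x>\frac12$ and $4x^3-4x+1>0$, so the threshold power is approximately $1.078$. At $P_t=2$ we have $x=1$, $\nu_*=3$ and
\[
\bQ^*=\frac12\begin{bmatrix}1&1\\1&3\end{bmatrix},\qquad
R(\bQ^*)=\log 6-\log\tfrac32=\log4 ,
\]
which is the right side of \eqref{cap}.

\section{Conclusion}

We have proved the closed form of the full-rank optimal covariance matrix of the MIMO Gaussian wiretap channel, its uniqueness, and the necessary and sufficient conditions under which it applies. The argument uses one scalar Lagrange multiplier, one change of variable and the chain \eqref{chain}, and it is the same for every rank of the eavesdropper's channel.

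\appendix[Proof of Lemma \ref{lem:dict}]

First let $\bB\succ\bO$, and put $\bM=\bDel^{-1/2}\bPhi$. Then $\bM^H\bB\bM=\bD-\bI$ and $\bM^H\bDel\bM=\bI$, so $\bM^H\bA\bM=\bD$. Since $\bL=\bM[\bD(\bD-\bI)]^{-1/2}$,
\begin{align*}
\bL(\bD-\bI)\bL^H&=\bM\bD^{-1}\bM^H=\bA^{-1},\\
\bL\bL^H&=\bM\big[(\bD-\bI)^{-1}-\bD^{-1}\big]\bM^H=\bB^{-1}-\bA^{-1}=\bZ^{-1}.
\end{align*}
The matrix $\bV=\bL\bU\bOm^{-1/2}$ is unitary, and
\[
\bZ=\bV\bOm^{-1}\bV^H,\qquad \bL\bU\bLam_1\bU^H\bL^H=\bV\bOm\bLam_1\bV^H .
\]
If $\omega$ and $\lambda$ are corresponding diagonal entries of $\bOm$ and $\bLam_1$, then $x=\omega\lambda>0$ satisfies $x+\omega^{-1}x^2=\omega(\lambda+\lambda^2)=1/\mu$. Therefore $\bV\bOm\bLam_1\bV^H=\bX_{1/\mu}$, and \eqref{FSformula} equals $\bX_{1/\mu}-\bA^{-1}$. The trace condition forces $1/\mu=\nu_*$.

For singular $\bB$, the expression \eqref{FSformula} is itself defined as a limit. Let $\bD_\epsilon$ be the perturbed diagonal matrix described in Section II. The perturbed expression is \eqref{FSformula} for the pair $\bB_\epsilon=\bM^{-H}(\bD_\epsilon-\bI)\bM^{-1}\succ\bO$ and $\bA_\epsilon=\bB_\epsilon+\bDel$, so it equals \eqref{Qstar} for that pair. Now $\bX_\nu$ is jointly continuous in $\nu>0$ and $\bZ\succeq\bO$, and its trace is strictly increasing in $\nu$. Hence $\nu_*$ and \eqref{Qstar} depend continuously on the pair. As $\epsilon\downarrow0$ the pair tends to $(\bA,\bB)$, so the limit is \eqref{Qstar}.

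In both cases, the second conditions in \eqref{FScond} and \eqref{cond} state that this same matrix is positive definite. \hfill$\square$

\end{document}
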